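\documentclass{amsart}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\spr}[2]{\langle #1 , #2 \rangle}
\newcommand{\dom}{\mathfrak{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\floor}[1]{\lfloor#1 \rfloor}
\newcommand{\ceil}[1]{\lceil#1 \rceil}
\newcommand{\sig}{\sigma}
\newcommand{\lam}{\lambda}
\newcommand{\gam}{\gamma}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\begin{document}

\title[Relative Oscillation Theory by Gluing]{Weighted Zeros of the Wronskian, Glued Operators, and the Spectral Shift Function}
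\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two main theorems of Kr\"uger and Teschl's relative oscillation
theory for singular Sturm--Liouville operators. These express differences of eigenvalue counts
in a gap, and Krein's spectral shift function, through weighted zeros of a Wronskian.

The proof uses the operator which agrees with one of the given operators to the left of a point
$x$ and with the other one to the right. The difference of Pr\"ufer angles at $x$ counts
its eigenvalues, and both theorems follow on moving $x$ across the interval.
\end{abstract}

\maketitle

\section{Introduction}

Since Sturm's memoir \cite{stu}, eigenvalues of Sturm--Liouville operators have been counted by
counting zeros of solutions; see \cite{wdln} and \cite{zet} for the classical theory.
In a gap of the essential spectrum every solution has infinitely many zeros, and the count has to be
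renormalized. Gesztesy, Simon, and Teschl \cite{gst} achieved this by passing to the Wronskian of
two solutions at different energies. Their theorem was later extended to
Hamiltonian systems in \cite{gz} and \cite{hs}.

Kr\"uger and Teschl \cite{kt} discovered that the two solutions may belong to different operators
$H_0$ and $H_1$, provided the zeros of the Wronskian are counted with signs. This count
gives the difference of the numbers of eigenvalues in a gap \cite[Thm.~3.13]{kt}, and under a trace class
condition it equals the spectral shift function \cite[Thm.~3.16]{kt}.

Their proofs have several stages. Regular operators are handled by splitting the perturbation
according to its sign and following the eigenvalues in a coupling constant. The first theorem then
needs a refinement of the Stolz--Weidmann approximation by regular operators, convergence of
Weyl solutions, and two opposite inequalities. For the second, the coupling constant argument is
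repeated for compactly supported perturbations, and the support is then enlarged one endpoint at a time.
The extensions to different leading coefficients \cite{kt2} and to Dirac operators \cite{st} follow
the same route. The regular case has a textbook treatment in \cite[Sect.~5.5]{tode}.

Our purpose is to replace these stages by one observation. Let $A_x$ be the operator which is
given by $H_1$ to the left of $x$ and by $H_0$ to the right. The Wronskian at energy $\lam$ vanishes
at $x$ precisely if $\lam$ is an eigenvalue of $A_x$. Since the difference of Pr\"ufer angles is monotone in
$\lam$, whatever the sign of the perturbation, it is an eigenvalue counting function for $A_x$
(Lemma~\ref{lem:key}). As $x$ runs through the interval, $A_x$ runs from $H_0$ to $H_1$, and
Theorems~\ref{thm:count} and \ref{thm:ssf} follow by continuity. We use standard
Sturm--Liouville and perturbation theory and Krein's theorem, but no result of \cite{gst} or \cite{kt}.

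The ingredients have precedents. Matching Pr\"ufer angles at an interior point is the usual shooting
method \cite{pr}, and cutting off a potential at a moving point underlies the variable phase
method \cite{cal}. Solutions are joined at a zero of their Wronskian in \cite{gst} and
\cite[Lem.~3.12]{kt}. Cut-off perturbations also occur in \cite[Sect.~7]{kt}, where they serve to pass to the
limit after the compactly supported case has been settled by other means. Homotopies in the
$(\lam,x)$-plane are familiar from the Maslov index approach \cite{hs}, and for the spectral shift function as a
counting function in gaps see \cite{pu}. What we add is that the eigenvalue count for
$A_x$ already contains both theorems.

\section{Wronskians, Pr\"ufer angles, and Weyl solutions}
\label{sec:pre}

Let $-\infty\le a<b\le\infty$, and let $p^{-1},q_0,q_1,r\in L^1_{loc}(a,b)$ be real with $p,r>0$.
Throughout, $H_j$ is a self-adjoint realization in $L^2((a,b),r\,dx)$, with separated boundary
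conditions, of
\[
\tau_j=\frac1r\Big(-\frac{d}{dx}p\frac{d}{dx}+q_j\Big),\quad j=0,1,
\qquad\text{and}\qquad V=\frac{q_1-q_0}{r}.
\]
An endpoint is \emph{regular} if it is finite and $p^{-1},q_0,q_1,r$ are integrable near it, and
\emph{singular} otherwise. Let $J$ be $(a,b)$ together with its regular endpoints.
We write $P_\Omega(H)$ for spectral projections. For $z\notin\sig_{ess}(H_j)$, the Weyl solution
$\psi_{j,-}(z)$ is the nontrivial solution of $\tau_ju=zu$, unique up to a factor, which is square integrable near $a$ and
obeys the boundary condition there (if any). Likewise $\psi_{j,+}(z)$ belongs to $b$.
For real $z$ we take both real.

A Pr\"ufer angle of a nontrivial real solution $u$ is a continuous function $\theta_u$ on $J$ with
$(u,pu')=\rho_u(\sin\theta_u,\cos\theta_u)$, $\rho_u\ne0$. The Wronskian
$u_0\,pu_1'-pu_0'\,u_1$ vanishes where $\theta_{u_1}-\theta_{u_0}\in\pi\Z$. Following \cite{kt}, its
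weighted number of zeros between two points $c<d$ of $J$ is
\be\label{defcount}
\#_{(c,d)}(u_0,u_1)=\Big\lceil\frac{\theta_{u_1}(d)-\theta_{u_0}(d)}{\pi}\Big\rceil
-\Big\lfloor\frac{\theta_{u_1}(c)-\theta_{u_0}(c)}{\pi}\Big\rfloor-1,
\ee
and $\#(u_0,u_1)$ is the limit as $c\downarrow a$, $d\uparrow b$, if it exists. One calls $\tau_1-\lam$
\emph{relatively nonoscillatory} with respect to $\tau_0-\lam$ if \eqref{defcount} stays bounded in this
limit whenever $\tau_ju_j=\lam u_j$. It suffices to check one pair, because the difference of the angles of two
solutions of the same equation varies by less than $\pi$.

We will need three textbook facts about a single operator. For (A) and (B) see
\cite[Chap.~9]{tmm} or \cite{wdln}, and for (C) see \cite[Sect.~4.5]{zet}.

\begin{itemize}
\item[(A)] Inserting a Dirichlet condition at an interior point changes the resolvent by an operator of finite rank,
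and regular operators are bounded from below with empty essential spectrum. Hence an integrable change of
$q_j$ on a compact subset of $J$ affects neither the essential spectrum nor boundedness from below.

\item[(B)] Let $I$ be an interval disjoint from $\sig_{ess}(H_j)$. The angles
$\theta_{j,\pm}(\lam,x)$ of $\psi_{j,\pm}(\lam)$ can be chosen continuous on $I\times J$. Then $\theta_{j,-}$ and
$-\theta_{j,+}$ are strictly increasing in $\lam$, except that $\theta_{j,-}(\cdot,a)$ and
$\theta_{j,+}(\cdot,b)$ are constant at regular endpoints. (Indeed, $\pm\cot\theta_{j,\pm}(\cdot,x)$ are the Weyl
functions at $x$. They are Herglotz functions which are meromorphic across $I$, and so they
increase between their poles.)

\item[(C)] Let $c<d$ in $J$. If $\theta(\lam,\cdot)$ is the angle of a solution of $\tau_ju=\lam u$ with a fixed
initial value $\theta(\lam,c)\in[0,\pi)$, then $\theta(\lam,d)\to0$ as $\lam\to-\infty$.
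\end{itemize}

\section{The relative oscillation theorems}
\label{sec:res}

We can now state the two results. The first one concerns perturbations which vanish at the singular endpoints.

\begin{theorem}[{\cite[Thm.~3.13]{kt}}]\label{thm:count}
Assume that $V\le0$ near each singular endpoint, that $V$ tends to $0$ there, and that $H_0$ and $H_1$ have
the same boundary conditions. In forming $\#$, put $c=a$ if $a$ is regular and $d=b$ if $b$ is regular.

Then $\sig_{ess}(H_0)=\sig_{ess}(H_1)$. For real $\lam$ outside this set,
$N(\lam)=\#(\psi_{0,\pm}(\lam),\psi_{1,\mp}(\lam))$ exists and is finite, so that $\tau_1-\lam$ is relatively
nonoscillatory with respect to $\tau_0-\lam$. If $[\lam_0,\lam_1]\cap\sig_{ess}(H_0)=\emptyset$, then
\be\label{gap}
\dim\Ran P_{[\lam_0,\lam_1)}(H_1)-\dim\Ran P_{(\lam_0,\lam_1]}(H_0)=N(\lam_1)-N(\lam_0).
\ee
If $H_0$ is bounded from below and $\lam<\inf\sig_{ess}(H_0)$, then
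\be\label{below}
\dim\Ran P_{(-\infty,\lam)}(H_1)-\dim\Ran P_{(-\infty,\lam]}(H_0)=N(\lam).
\ee
\end{theorem}

\noindent
Section~\ref{sec:norm} contains the proof. Equality of the boundary conditions makes sense at a singular endpoint
because $V$ is bounded near it. The regular case \cite[Thm.~2.3]{kt} is
\eqref{below} at $\lam=0$ for the potentials $q_j-\lam_jr$.

\begin{remark}
The wording differs from \cite{kt} in three places. Semiboundedness is tacit there; without it the left side of
\eqref{below} is $\infty-\infty$. The arguments of $\#$ are printed there in the opposite order; ours is the
order of \cite[Thms.~2.3 and 3.16]{kt}, which gives the correct sign.

Finally, we have made the convention at regular endpoints explicit. It matters only if the Wronskian vanishes at
such a point, and then it is necessary. For example, let $H_0$ be the Dirichlet Laplacian on $(0,\pi)$, $H_1=H_0+1$, and $\lam=1$.
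Both sides of \eqref{below} equal $-1$, although the Wronskian $\sin x-x\cos x$ has no zero in $(0,\pi]$.
\end{remark}

The second result needs no sign condition. Its setting is the following.

\begin{hypothesis}\label{hyp}
The operator $|V|^{1/2}(H_0-z)^{-1}$ is Hilbert--Schmidt for $z\in\rho(H_0)$, and one of the following holds:
\begin{itemize}
\item[(i)] $V$ has $H_0$-bound less than one, and $H_1$ is the operator sum $H_0+V$;
\item[(i')] $H_0$ is bounded from below, $|V|$ has $H_0$-form bound less than one, and $H_1$ is the form sum $H_0+V$.
\end{itemize}
\end{hypothesis}

\noindent
This is \cite[H.3.15]{kt}, where $H_1=H_0+V$ is implicit in the normalization of the spectral shift function.
To describe that normalization, let $\cK$ be the convex set of self-adjoint operators $0\le K\le1$ commuting with
$V$, equipped with the strong topology. For $K\in\cK$ the operator, respectively form, sum
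\[
H_K=H_0+KV
\]
is self-adjoint by the Kato--Rellich, respectively KLMN, theorem. We may assume $\sig_{ess}(H_0)\neq\R$, as the next theorem
is void otherwise. By Lemma~\ref{lem:cont} the spectral shift functions $\xi(\cdot,H_K,H_0)$ can then be
chosen in exactly one way so that they vanish for $K=0$ and depend continuously on $K$ in
\[
\cL=L^1(\R,(1+\lam^2)^{-1}d\lam).
\]
In \cite{kt} continuity is required along a path in $\cK$ from $0$ to $1$, so every such path yields our
$\xi(\cdot,H_1,H_0)$. On $\R\cap\rho(H_0)\cap\rho(H_1)$ we use its locally constant representative.

\begin{theorem}[{\cite[Thm.~3.16]{kt}}]\label{thm:ssf}
Under Hypothesis~\ref{hyp}, for all $\lam\in\R\cap\rho(H_0)\cap\rho(H_1)$ the limit on the right exists and
\be
\xi(\lam,H_1,H_0)=\#(\psi_{0,\pm}(\lam),\psi_{1,\mp}(\lam)).
\ee
\end{theorem}

\noindent
This is proved in Section~\ref{sec:trace}.

In both theorems it is enough to treat the upper signs. Indeed, the reflection $x\mapsto-x$ preserves the hypotheses and
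the spectral quantities, exchanges $\psi_{j,+}$ with $\psi_{j,-}$, and replaces each angle $\theta$ by $\pi-\theta$.
It leaves \eqref{defcount} unchanged because $\ceil{-t}=-\floor{t}$.

\section{Pr\"ufer angles and the glued operators}
\label{sec:glue}

For $x\in J$, let $A_x$ be the self-adjoint Sturm--Liouville operator with coefficients $p$, $r$, and
\[
q^x=\begin{cases}q_1&\text{on }(a,x),\\ q_0&\text{on }(x,b),\end{cases}
\]
with the boundary condition of $H_1$ at $a$ and that of $H_0$ at $b$ (if any). By (A), the set $\sig_{ess}(A_x)$ is
independent of $x$ and contained in $\sig_{ess}(H_0)\cup\sig_{ess}(H_1)$. Let $I$ be an interval disjoint
from this union. By (B),
\[
\Delta(\lam,x)=\frac{\theta_{1,-}(\lam,x)-\theta_{0,+}(\lam,x)}{\pi}
\]
is continuous on $I\times J$ and strictly increasing in $\lam$. The quantity to be computed is
\be\label{defN}
N_{c,d}(\lam)=\#_{(c,d)}(\psi_{0,+}(\lam),\psi_{1,-}(\lam))=\ceil{\Delta(\lam,d)}-\floor{\Delta(\lam,c)}-1.
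\ee

\begin{lemma}\label{lem:key}
The spectrum of $A_x$ in $I$ consists of simple eigenvalues, and these are the points $\lam$ with $\Delta(\lam,x)\in\Z$.
Consequently, for $\lam_0\le\lam_1$ in $I$ and $c<d$ in $J$,
\be\label{key}
N_{c,d}(\lam_1)-N_{c,d}(\lam_0)=\dim\Ran P_{[\lam_0,\lam_1)}(A_d)-\dim\Ran P_{(\lam_0,\lam_1]}(A_c).
\ee
\end{lemma}

\begin{proof}
A nontrivial solution $f$ of the glued equation is an eigenfunction if and only if the vector $(f,pf')$ at $x$ is
parallel to the corresponding vectors of both $\psi_{1,-}(\lam)$ and $\psi_{0,+}(\lam)$. This is the first claim.
The second follows since $\Delta(\cdot,x)$ is continuous and strictly increasing, and since
$[s,t)$ contains $\ceil{t}-\ceil{s}$ integers while $(s,t]$ contains $\floor{t}-\floor{s}$.
\end{proof}

\noindent
The next lemma is needed only for \eqref{below}.

\begin{lemma}\label{lem:bottom}
Let $c<d$ in $J$. If $\inf I=-\infty$ and $A_c$, $A_d$ are bounded from below, then $N_{c,d}(\lam)=0$ for all
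$\lam\in I$ below both spectra.
\end{lemma}

\begin{proof}
By \eqref{key} we may take $\lam$ as negative as we like. For $x=c,d$ the function $\Delta(\cdot,x)$ avoids the
integers near $-\infty$, so it is bounded there. By monotonicity both angles then have finite limits at $-\infty$.
Adding multiples of $\pi$, we arrange
\[
\theta_{1,-}(-\infty,c)\in[0,\pi),\qquad\theta_{0,+}(-\infty,d)\in(0,\pi].
\]
Angles of solutions of the same equation do not cross. Thus for very negative $\lam$ the angle $\theta_{1,-}$ lies between two angles of
the kind considered in (C), and so $\theta_{1,-}(-\infty,d)=0$. By reflection, $\theta_{0,+}(-\infty,c)=\pi$.
Hence, as $\lam\to-\infty$, both $\Delta(\lam,c)$ and $\Delta(\lam,d)$ decrease strictly to limits in $[-1,0)$. They eventually lie in
$(-1,0)$, and then \eqref{defN} vanishes.
\end{proof}

\section{Convergence in operator norm}
\label{sec:norm}

It remains to let $c$ and $d$ tend to the endpoints.

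\begin{proof}[Proof of Theorem~\ref{thm:count}]
At regular endpoints we have $A_a=H_0$ and $A_b=H_1$. For $c$ and $d$ near singular endpoints,
\be\label{ends}
A_c=H_0+\chi_{(a,c)}V,\qquad A_d=H_1-\chi_{(d,b)}V.
\ee
The first perturbation is nonpositive, the second is nonnegative, and both tend to zero in norm.
Since $\sig_{ess}(A_x)$ does not depend on $x$, it equals both $\sig_{ess}(H_0)$ and $\sig_{ess}(H_1)$.
Let $I$ be a component of the complement of this set in $\R$, and let $[\lam_0,\lam_1]\subset I$.

A small bounded perturbation $B\le0$ moves each simple isolated eigenvalue to the left, by at most $\|B\|$: along $H_0+tB$ its
derivative is $\spr{f_t}{Bf_t}$, where $f_t$ is the normalized eigenfunction \cite[Sect.~VII.3]{kato}. Thus, if $\|B\|$ is small enough, no
eigenvalue enters or leaves $(\lam_0,\lam_1]$. The same holds for $B\ge0$ and $[\lam_0,\lam_1)$.
Hence for $c$, $d$ close enough to the endpoints \eqref{key} reads
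\be\label{key2}
N_{c,d}(\lam_1)-N_{c,d}(\lam_0)=\dim\Ran P_{[\lam_0,\lam_1)}(H_1)-\dim\Ran P_{(\lam_0,\lam_1]}(H_0).
\ee
Pick $\mu\in I\cap\rho(H_0)\cap\rho(H_1)$. For $x$ near a singular endpoint we have $\mu\in\rho(A_x)$ by \eqref{ends}, that is,
$\Delta(\mu,x)\notin\Z$. So $N_{c,d}(\mu)$ is eventually constant. By \eqref{key2} the same is true at every
point of $I$. This gives the existence of $N$ as well as \eqref{gap}.

If $H_0$ is bounded from below, then so are all $A_x$ and $H_1$, by \eqref{ends} and (A). Take $\lam_0<\lam$ below the spectra of $H_0$
and $H_1$. Then $N(\lam_0)=0$ by \eqref{ends} and Lemma~\ref{lem:bottom}, and \eqref{gap} with $\lam_1=\lam$ is \eqref{below}.
\end{proof}

\section{Continuity in trace norm}
\label{sec:trace}

Under Hypothesis~\ref{hyp} we have $A_x=H_K$ with $K=\chi_{(a,x)}$ for $a<x<b$. This is clear for operator sums, and
Lemma~\ref{lem:form} verifies it for form sums. These $K$ form a path in $\cK$ from $0$ to $1$.
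By Lemma~\ref{lem:cont}, $A_x$ therefore runs continuously from $H_0$ to $H_1$ in the norm resolvent sense, and
$\xi_x=\xi(\cdot,A_x,H_0)$ runs continuously in $\cL$ from $0$ to $\xi(\cdot,H_1,H_0)$.

\begin{proof}[Proof of Theorem~\ref{thm:ssf}]
Let $I\subset\rho(H_0)\cap\rho(H_1)$ be a compact interval with $\lam$ in its interior. On $I$, both $\xi_x$ and
$\floor{\Delta(\cdot,x)}$ are integer-valued step functions which increase by one at each eigenvalue of $A_x$ and are constant otherwise.
For $\xi_x$ this is \eqref{jump}, and for $\floor{\Delta(\cdot,x)}$ it is Lemma~\ref{lem:key}. Hence
\[
\xi_x=\floor{\Delta(\cdot,x)}+k(x)\quad\text{a.e.\ on }I,\qquad k(x)\in\Z.
\]
The integral of $\xi_x$ over $I$ is continuous in $x$. So is that of $\floor{\Delta(\cdot,x)}$, by bounded
convergence, because $\Delta(\cdot,x)$ is an integer at only finitely many points. Therefore $k(x)=k$ is constant.

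For $x$ near $a$ or $b$ we have $I\subset\rho(A_x)$. Then $\Delta(\cdot,x)$ avoids the integers on $I$, and $\xi_x$
equals the constant $\floor{\Delta(\lam,x)}+k$ there. This integer tends to $0$ as $x\downarrow a$ and to $\xi(\lam,H_1,H_0)$ as
$x\uparrow b$. Thus for all $c$ near $a$ and $d$ near $b$,
\[
N_{c,d}(\lam)=\floor{\Delta(\lam,d)}-\floor{\Delta(\lam,c)}=\xi(\lam,H_1,H_0).\qedhere
\]
\end{proof}

\section{Appendix: The spectral shift function and form sums}
\label{sec:app}

Here we show that the function $\xi$ in Theorem~\ref{thm:ssf} is well defined, and we identify $A_x$ as a form sum.
The trace and Hilbert--Schmidt norms are denoted by $\|\cdot\|_1$ and $\|\cdot\|_2$. We start from Krein's theorem
\cite{krein}, as obtained from the unitary case by the Cayley transform; see \cite[Sects.~8.5--8.7]{yaf}.

\begin{theorem}[Krein]
Let $A$, $B$ be self-adjoint, and let $(A-z)^{-1}-(B-z)^{-1}$ be trace class for some nonreal $z$.
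Then there is a real function $\xi=\xi(\cdot,A,B)\in\cL$, integer-valued outside $\sig_{ess}(A)=\sig_{ess}(B)$, with
\be\label{trace}
\tr(f(B)-f(A))=\int_\R\xi(\lam)f'(\lam)\,d\lam,\qquad f\in C_c^\infty(\R).
\ee
It can be chosen such that, with a constant depending only on $z$,
\be\label{bound}
\|\xi\|_{\cL}\le C(z)\,\|(A-z)^{-1}-(B-z)^{-1}\|_1.
\ee
\end{theorem}

\noindent
Formula \eqref{trace} determines $\xi$ up to a constant. If the essential spectrum is not $\R$, integrality therefore determines it as an
element of $\cL/\Z$, and there $\xi(\cdot,A,C)=\xi(\cdot,A,B)+\xi(\cdot,B,C)$. By a spectral shift function we mean any
representative of this class. Outside the essential spectrum, \eqref{trace} says
\be\label{jump}
\xi'=\sum_{E\in\sig(A)}\delta_E-\sum_{E\in\sig(B)}\delta_E,
\ee
with multiplicities. Our sign is thus the one of \cite[(8.4)]{kt}, which is used in the proofs there.
The more common convention, which appears in \cite[(8.3)]{kt}, gives $-\xi$.

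The next lemma corresponds to \cite[Lem.~8.5]{kt}. We follow the estimate given there for operator sums, and use
Kato's factorization method \cite{kato66} to cover form sums at the same time.

\begin{lemma}\label{lem:cont}
Assume Hypothesis~\ref{hyp} and put $R_K(z)=(H_K-z)^{-1}$. For some nonreal $z$, the map $K\mapsto R_K(z)-R_0(z)$ is
continuous from $\cK$ to the trace class. If $\sig_{ess}(H_0)\ne\R$, there is a unique choice of spectral shift functions for which
$K\mapsto\xi(\cdot,H_K,H_0)\in\cL$ is continuous and vanishes at $K=0$.
\end{lemma}

\begin{proof}
Put $U=|V|^{1/2}$ and $S=\sgn V$. Since $\dom(H_K)\subseteq\dom(U)$, the operator $B_K(z)=UR_K(z)$ is bounded.
For $f\in\dom(H_K)$ and $g\in\dom(H_L)$, the definition of either kind of sum gives
$\spr{f}{H_Lg}-\spr{H_Kf}{g}=\spr{Uf}{S(L-K)Ug}$, that is,
\be\label{res}
R_K(z)-R_L(z)=B_K(\bar z)^*S(L-K)B_L(z).
\ee

There are $\gam<1$ and a nonreal $z$ with $|V|\le\gam|H_0-z|$ as forms. In case (i') take $z=-t+\mathrm{i}$ with $t$ large.
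In case (i) take $z=\mathrm{i}t$ with $t$ large, so that $V^2\le\gam^2|H_0-z|^2$, and use the operator monotonicity of the square root.
Thus $T=U|H_0-z|^{-1/2}$ satisfies $\|T\|^2\le\gam$. As $\Omega=|H_0-z|R_0(z)$ is unitary,
$UB_0(\bar z)^*=T\Omega T^*$ has norm at most $\gam$. Applying $U$ to \eqref{res} with $K=0$, we find
\[
B_L(z)=(1+T\Omega T^*SL)^{-1}B_0(z),\qquad\|B_L(z)\|_2\le\frac{\|B_0(z)\|_2}{1-\gam},
\]
and the same estimate holds with $\bar z$ in place of $z$. Now \eqref{res} yields
\[
\|R_K(z)-R_L(z)\|_1\le\frac{\|B_0(\bar z)\|_2}{1-\gam}\,\|(L-K)B_L(z)\|_2.
\]
This tends to zero as $K\to L$ strongly, since $\|L-K\|\le1$ and $B_L(z)$ is Hilbert--Schmidt.

By additivity and \eqref{bound}, $K\mapsto\xi(\cdot,H_K,H_0)$ is continuous as a map into $\cL/\Z$. Since
$\cL\to\cL/\Z$ is a covering and $\cK$ is convex, it has a unique continuous lift vanishing at $K=0$.
\end{proof}

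\begin{lemma}\label{lem:form}
Assume Hypothesis~\ref{hyp}. If $a<x<b$ and $K=\chi_{(a,x)}$, then $H_K=A_x$.
\end{lemma}

\begin{proof}
Both operators are self-adjoint, so it suffices to show $H_K\subseteq A_x$. Keep the notation of the previous proof and let $f=R_K(z)g$.
For $j=0,1$ the Hilbert--Schmidt operator $B_j(\bar z)^*$ has the kernel $G_j(s,t)U(t)$, where the Green's function $G_j(s,t)$ of $H_j$ is a
constant multiple of $\psi_{j,-}(z,\min(s,t))\,\psi_{j,+}(z,\max(s,t))$. Hence \eqref{res}, applied to $R_j(z)-R_K(z)$, gives
\[
f(s)=(R_j(z)g)(s)-\int_a^bG_j(s,t)\,(q^x-q_j)(t)f(t)\,dt,\qquad j=0,1,
\]
with absolutely convergent integrals. This is the variation of constants formula. It shows that $f$ and $pf'$ are locally
absolutely continuous and that $r^{-1}(-(pf')'+q^xf)=zf+g$. For $j=0$ and $s>x$ the integral is a constant multiple of
$\psi_{0,+}(z,s)$, so $f$ obeys the boundary condition of $H_0$ at $b$. For $j=1$ and $s<x$ it is a constant multiple of
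$\psi_{1,-}(z,s)$, so $f$ obeys that of $H_1$ at $a$. Thus $f\in\dom(A_x)$ and $A_xf=H_Kf$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{cal} F. Calogero, {\em Variable Phase Approach to Potential Scattering}, Academic Press, New York, 1967.
\bibitem{gst} F. Gesztesy, B. Simon, and G. Teschl, {\em Zeros of the Wronskian and renormalized oscillation theory},
Amer. J. Math. {\bf 118}, 571--594 (1996).
\bibitem{gz} F. Gesztesy and M. Zinchenko, {\em Renormalized oscillation theory for Hamiltonian systems}, arXiv:1608.02116.
\bibitem{hs} P. Howard and A. Sukhtayev, {\em Renormalized oscillation theory for singular linear Hamiltonian systems},
arXiv:2009.10681.
\bibitem{kato} T. Kato, {\em Perturbation Theory for Linear Operators}, Springer, New York, 1966.
\bibitem{kato66} T. Kato, {\em Wave operators and similarity for some non-selfadjoint operators},
Math. Ann. {\bf 162}, 258--279 (1966).
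\bibitem{krein} M.G. Krein, {\em Perturbation determinants and a formula for the traces of unitary and self-adjoint operators},
Sov. Math. Dokl. {\bf 3}, 707--710 (1962).
\bibitem{kt} H. Kr\"uger and G. Teschl, {\em Relative oscillation theory, weighted zeros of the Wronskian, and the spectral
shift function}, Commun. Math. Phys. {\bf 287}, 613--640 (2009); arXiv:math/0703574.
\bibitem{kt2} H. Kr\"uger and G. Teschl, {\em Relative oscillation theory for Sturm--Liouville operators extended},
J. Funct. Anal. {\bf 254}, 1702--1720 (2008).
\bibitem{pr} J.D. Pryce, {\em Numerical Solution of Sturm--Liouville Problems}, Oxford University Press, Oxford, 1993.
\bibitem{pu} A. Pushnitski, {\em Operator theoretic methods for the eigenvalue counting function in spectral gaps}, arXiv:0809.4365.
\bibitem{st} R. Stadler and G. Teschl, {\em Relative oscillation theory for Dirac operators},
J. Math. Anal. Appl. {\bf 371}, 638--648 (2010).
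\bibitem{stu} J.C.F. Sturm, {\em M\'emoire sur les \'equations diff\'erentielles lin\'eaires du second ordre},
J. Math. Pures Appl. {\bf 1}, 106--186 (1836).
\bibitem{tode} G. Teschl, {\em Ordinary Differential Equations and Dynamical Systems}, Amer. Math. Soc., Providence, 2012.
\bibitem{tmm} G. Teschl, {\em Mathematical Methods in Quantum Mechanics}, 2nd ed., Amer. Math. Soc., Providence, 2014.
\bibitem{wdln} J. Weidmann, {\em Spectral Theory of Ordinary Differential Operators},
Lecture Notes in Mathematics {\bf 1258}, Springer, Berlin, 1987.
\bibitem{yaf} D.R. Yafaev, {\em Mathematical Scattering Theory: General Theory}, Amer. Math. Soc., Providence, 1992.
\bibitem{zet} A. Zettl, {\em Sturm--Liouville Theory}, Amer. Math. Soc., Providence, 2005.
\end{thebibliography}

\end{document}
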